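# Multiple reentrance of the Mott insulator in the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bose-Hubbard model can return to its Mott insulating phase when the hopping is increased at fixed chemical potential, and that it can do so arbitrarily often. For every dimension, every integer filling and every $k$ we construct a periodic lattice, with equal positive hopping on all bonds, on which one connected Mott lobe is re-entered $k$ times. For dimerized lattices, such as the alternating chain and the bilayer square lattice, we prove reentrance at explicit parameter values. All estimates are uniform in the volume. The uniform chain is not covered.

PACS numbers: 05.30.Jp, 05.70.Jk, 67.40.Db

Spinless lattice bosons are the simplest system in which repulsion alone produces an insulator [1]. They describe Josephson junction arrays and cold atoms in optical lattices [2]. One expects hopping to work against the insulator, so it is of interest to know when more hopping can restore it.

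We study the Bose-Hubbard model

$$H=-t\sum_{\langle x,y\rangle}w_{xy}\,(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_x\hat n_x(\hat n_x-1)-\mu\sum_x\hat n_x ,\tag{1}$$

with $U=1$, $t\ge0$ and bond weights $w_{xy}>0$. The standard model has $w_{xy}=1$. Our lattices are connected and periodic under $\mathbb Z^d$, and are placed on tori of $L^d$ unit cells, $L\ge3$.

Kühner and Monien [3] found numerically that the first Mott lobe of the chain is reentrant. Elstner and Monien [4] confirmed this with a high-order strong-coupling series. They attributed it to the Kosterlitz-Thouless tip and argued that it is absent in higher dimensions. Later numerical work examined the effect further [5] and placed the tip at $t=0.305(3)$ for the chain [6] and $t=0.05974(3)$ for the square lattice [7]. Perturbative, mean-field and numerical studies found reentrance in superlattices and ladders [8,9], and sequences of different insulators in moiré bilayers [10]. Rigorous work has treated small hopping [11], hard-core bosons in a staggered potential [12] and the energy at large coordination number [13]. We know of no published proof that a Mott lobe of (1) is reentrant.

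In this Letter we give such a proof and show that neither the dimension nor the number of re-entries is restricted. We call $(t,\mu)$ a *Mott point* of filling $n$ if, for all $L$ and all chemical potentials in a fixed neighborhood of $\mu$, the ground state is unique and has density $n$. Mott points joined by a continuous curve of Mott points belong to the same *lobe*. A point is *depleted* if all ground states have density at most $n-c$, and *overfilled* if all have density at least $n+c$. Here and below $c>0$ is independent of $L$.

**Theorem 1.** *Let $d,n\ge1$. There is a $\mu_*\in(n-1,n)$ with the following property. For every $k$ there are a $d$-dimensional periodic lattice with all $w_{xy}=1$ and hoppings*

$$0=t_0<t_1'<t_1<\dots<t_k'<t_k$$

*such that:*

1. *The points $(t_j,\mu_*)$ belong to the same Mott lobe of filling $n$.*
2. *The point $(t_j',\mu_*)$ is depleted for odd $j$ and overfilled for even $j$.*
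3. *Each interval $(t_{j-1},t_j)$ contains a hopping at which the number of particles per unit cell stays at distance at least $c$ from the integers.*

A *dimer lattice* is one in which every site has one bond of weight 1, and further bonds to other dimers whose weights sum to $\lambda>0$. Examples are the chain with alternating weights $1,\lambda$, the ladder with leg weights $\lambda/2$, and the bilayer square lattice with in-plane weights $\lambda/4$.

**Theorem 2.** *On any dimer lattice, in any dimension:*

*(a) Let $\lambda\le1/10$ and $\mu=(2-\sqrt3)/4$. The points $t=0$ and $t=2/5$ belong to the same lobe of filling 1. At $t=1/(4\sqrt3)$ the density lies in $[\frac12+c,\,1-c]$.*

*(b) Let $n\ge2$, $\lambda\le1/(30n)$ and $\mu=n-1+0.075$. The points $t=0$ and $t=0.575$ belong to the same lobe of filling $n$. The point $t=1/(4n+4)$ is depleted.*

We begin with the atomic limit. Write $\mu=n-1+\nu$ with $0<\nu<1$. Changing the occupation of a site from $n$ to $n+j$ costs

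$$\epsilon_\nu(j)=\tfrac12j(j+1)-\nu j ,$$

and the atomic susceptibility is

$$\chi(\nu)=\frac{n+1}{1-\nu}+\frac n\nu .$$

The function $\chi$ is strictly convex. We denote its minimum point by $\nu_0$.

We need an elementary bound. Let $A$ be a Hermitian tridiagonal matrix with diagonal entries $d_0=0$ and $d_j>0$ for $j\ne0$. Let $v_j$ be the modulus of the entry joining $j\neq0$ to its neighbor $j'$ nearer to 0. Then

$$A\ge-\sigma,\qquad \sigma=\frac{v_1^2}{d_1}+\frac{v_{-1}^2}{d_{-1}},\qquad\text{provided } \frac{v_j^2}{d_j}\le\sigma\text{ for all }j\ne0.\tag{2}$$

This follows by summing $2v_j|\phi_j\phi_{j'}|\le d_j|\phi_j|^2+(v_j^2/d_j)|\phi_{j'}|^2$ over $j$. Since $\epsilon_\nu(j)\ge j(1-\nu)$ for $j>0$ and $\epsilon_\nu(j)\ge|j|\nu$ for $j<0$, it gives for one site

$$\epsilon_\nu(\hat n-n)-fb^\dagger-\bar fb\ \ge\ -\chi(\nu)|f|^2 .\tag{3}$$

The right side agrees with the lowest eigenvalue to second order in $f$.

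To leave the atomic limit we use a Lebowitz-type inequality [14]. Two-copy inequalities of this kind were obtained for the Bose-Hubbard model by Miyao [15], and we include a proof of the form we need. Let $E_N$ be the lowest energy with $N$ particles at $\mu=0$. On a connected graph with $t>0$, the corresponding state $\psi_N$ is unique and strictly positive in the occupation basis, by the Perron-Frobenius theorem.

**Lemma 1.** *Consider (1) on a finite graph.*

*(a) If the graph is connected and $t>0$, then $E_N$ is strictly convex in $N$.*

*(b) In the Gibbs state let $G(1,2)=\langle\mathcal T\,b(1)b^\dagger(2)\rangle$, where each argument is a site and an imaginary time. Then*

$$\langle\mathcal T\,b(1)b(2)b^\dagger(3)b^\dagger(4)\rangle\le G(1,3)G(2,4)+G(1,4)G(2,3).\tag{4}$$

*Proof.* Take two independent copies $b,b'$ and put

$$b=(\alpha-i\gamma)/\sqrt2,\qquad b'=(\alpha+i\gamma)/\sqrt2 .$$

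The quadratic terms keep their form in $\alpha$ and $\gamma$. The interaction becomes a diagonal term plus $-\frac14\sum_x(\alpha_x^{\dagger2}\gamma_x^2+{\rm h.c.})$. Thus $H+H'$ has nonpositive off-diagonal elements in the occupation basis of $\alpha,\gamma$.

It follows that $\langle\mathcal T\alpha(1)\alpha(2)\gamma^\dagger(3)\gamma^\dagger(4)\rangle\ge0$, since it is a trace of a product of nonnegative matrices. Expanded in $b,b'$, it equals half the right side of (4) minus half the left side. This proves (b).

For (a), consider the sector with $2N$ particles and an even number of $\gamma$ particles. It consists of the states symmetric under exchange of the copies. Hopping and pair conversion connect all its configurations, so its ground state $\Psi$ is unique and strictly positive. Hence $\Psi$ is an eigenvector of the conserved operator $(\hat N-\hat N')^2$.

The vector $(b_x^\dagger b_x'^\dagger)^N|0\rangle=2^{-N}(\alpha_x^{\dagger2}+\gamma_x^{\dagger2})^N|0\rangle$ has positive overlap with $\Psi$, so the eigenvalue is 0 and $\Psi=\psi_N\otimes\psi_N$. The symmetrization of $\psi_{N+1}\otimes\psi_{N-1}$ lies in the same sector and is orthogonal to $\Psi$. Therefore $E_{N+1}+E_{N-1}>2E_N$. ∎

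Now divide a finite connected graph into cells. Let $T$ be the matrix of hopping amplitudes between different cells, $J$ its largest row sum, and $\partial$ the set of sites it acts on. Suppose the decoupled Hamiltonian $H^0$ has a unique ground state, with energy $\mathcal E^0$. With $R=(H^0-\mathcal E^0)^{-1}$ define

$$X=\max_{x\in\partial}\sum_{y\in\partial}\left(\langle b_xRb_y^\dagger\rangle+\langle b_y^\dagger Rb_x\rangle\right).$$

The condition $JX<1$ below is the stability condition of multi-site mean-field theory [16]. Its derivation from (4) follows an idea of Glimm and Jaffe [17].

**Lemma 2.** *If $\zeta=JX<1$, the ground state of $H$ is unique and has the same particle number as that of $H^0$. Its energy satisfies*

$$\mathcal E\ge\mathcal E^0-\tfrac12J\zeta\,I(\zeta)\,(N_\partial+|\partial|),\qquad I(\zeta)=\int_0^1\frac{1-s}{1-\zeta s}\,ds .\tag{5}$$

*Here $N_\partial$ is any bound on the mean particle number on $\partial$ in the ground states with coupling $sT$, $0\le s\le1$.*

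*Proof.* At coupling $sT$ and inverse temperature $\beta$, put $\chi_{xy}=\int_0^\beta G_{xy}(\tau)\,d\tau\ge0$. Let $X_\beta(s)$ be its largest row sum on $\partial$. Differentiating the Gibbs state and using (4) gives $\partial_s\chi\le\chi T\chi$ entrywise. The upper derivative of $X_\beta$ is therefore at most $JX_\beta^2$. Since $X_\beta(0)\to X$ as $\beta\to\infty$,

$$\limsup_{\beta\to\infty}X_\beta(s)\le X/(1-\zeta s).\tag{6}$$

Suppose another particle number became degenerate with the ground state at some first $s\le1$. By Lemma 1(a) the two numbers would be adjacent. As $\langle\psi_{N-1}|b_x|\psi_N\rangle>0$, the quantity $\chi_{xx}$ would grow linearly in $\beta$, contradicting (6). This proves the first claim.

At $\beta=\infty$ and for $\tau>0$, the Green function on $\partial$ has the form

$$G(\tau)=\sum_iA_ie^{-\xi_i\tau},\qquad G(-\tau)=\sum_jB_je^{-\eta_j\tau},$$

with $\xi_i,\eta_j>0$ and positive semidefinite matrices $A_i,B_j$. Here $\sum_jB_j=\Gamma$ is the one-body density matrix and $\sum_iA_i=1+\Gamma$. Second-order perturbation theory and (4) give

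$$-\mathcal E''(s)\le2\sum_{ij}\frac{{\rm tr}(TA_iTB_j)}{\xi_i+\eta_j}\le\frac12\sum_{ij}{\rm tr}(TA_iTB_j)\left(\frac1{\xi_i}+\frac1{\eta_j}\right).$$

The last expression equals $\frac12[{\rm tr}(T\chi T\Gamma)+{\rm tr}(T\chi_hT)]$, where $\chi_h=\sum_jB_j/\eta_j$ satisfies $0\le\chi_h\le\chi$ as a matrix. By (6) it is at most $\frac12J^2X(N_\partial+|\partial|)/(1-\zeta s)$. Since $\mathcal E'(0)=0$, two integrations give (5). ∎

The next lemma treats the point where two density plateaus of a cell meet.

**Lemma 3.** *Let there be $M$ identical cells, each with degenerate ground states $\psi_{N-1},\psi_N$ at $\mu$. Suppose Lemma 2 applies to each of these states at some other chemical potential, and that in both cases the loss in (5) is at most $M\ell$. Put $\kappa_x=\langle\psi_{N-1}|b_x|\psi_N\rangle$. If*

$$\frac1{4M}\sum_{x,y}T_{xy}\kappa_x\kappa_y>\ell ,\tag{7}$$

*with a margin independent of $M$, then every ground state at $\mu$ has between $N-1+c$ and $N-c$ particles per cell.*

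*Proof.* The product of the states $(\psi_{N-1}+\psi_N)/\sqrt2$ has on average $N-\frac12$ particles per cell. Its energy per cell lies below that of the decoupled system by the left side of (7).

Consider the lowest energy of the full system as a function of particle number, interpolated linearly. It is convex. By (5) and (7), its value at $(N-\frac12)M$ lies below its values at $(N-1)M$ and $NM$ by an amount proportional to $M$. Its slope between these two ends is bounded, because each end is a ground state at a fixed chemical potential. Its minima are therefore at distance at least $cM$ from both ends. ∎

We first treat the lattices of Theorem 1. The unit cell contains *hubs*, divided into groups $l=1,\dots,k$ of sizes $q_l$. It also contains *leaves*, divided into classes $l=0,\dots,k$ of sizes $m_l=\lceil r_lm\rceil$.

- A leaf of class $l\ge1$ is bonded to every hub of group $l$.
- A leaf of class 0 is bonded to all hubs of the cell.
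- One chosen hub is bonded to its copies in the $2d$ neighboring cells.

There are no other bonds. We put $t=g/\sqrt m$, choose $q_l$ and $r_l>0$ below, and take $m$ large at the end.

Let $K_m$ be the Hamiltonian of one cell, measured from the atomic ground state, and $\Omega_m(\nu,g)$ its lowest energy. Let $B_l$ be the sum of $b_x$ over the hubs bonded to class $l$. For large $m$, each class acts as a particle oscillator $p_l$ and a hole oscillator $h_l$. The limiting Hamiltonian is

$$K=\sum_{\rm hubs}\epsilon_\nu(\hat n_x-n)+\sum_l\left[(1-\nu)p_l^\dagger p_l+\nu h_l^\dagger h_l\right]-g\sum_l\sqrt{r_l}\left[B_l^\dagger\left(\sqrt{n+1}\,p_l+\sqrt n\,h_l^\dagger\right)+{\rm h.c.}\right].\tag{8}$$

We denote its lowest energy by $\Omega(\nu,g)$. It conserves the excess charge

$$Q=\sum_{\rm hubs}(\hat n_x-n)+\sum_l(p_l^\dagger p_l-h_l^\dagger h_l).$$

**Lemma 4.** *$\Omega_m\to\Omega$ locally uniformly for $0<\nu<1$. For each $g$, the ground state of $K$ has $Q=0$ on an interval $\nu_-(g)<\nu<\nu_+(g)$. The end points are continuous in $g$ and satisfy $0\le\nu_-<\nu_+\le1$.*

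*Proof.* Ground states of $K_m$ are symmetric under permutations within each class. In this subspace, let the boson $a_j$ count the leaves of one class with occupation $n+j$, $j\ne0$. Put $p=a_1$, $h=a_{-1}$ and $\mathcal N=\sum_ja_j^\dagger a_j\le m_l$. The collective operator $c_l=m_l^{-1/2}\sum_yb_y$ of the class is exactly

$$c_l=\sqrt{n+1}\,\sqrt{1-\mathcal N/m_l}\;p+\sqrt n\;h^\dagger\sqrt{1-\mathcal N/m_l}+m_l^{-1/2}\sum_{j\ne0,1}\sqrt{n+j}\;a_{j-1}^\dagger a_j .$$

Let $D$ be 1 plus the atomic part of $K_m$, and $D_l$ the same for class $l$ alone. The constants $C$ below are independent of $m$ and locally uniform in $\nu,g$. Use $1-\sqrt{1-z}\le z$ on the first two terms. On the third, use the Cauchy-Schwarz inequality over the $\mathcal N$ excited leaves. This gives

$$\left\|\left(c_l-\sqrt{n+1}\,p-\sqrt n\,h^\dagger\right)\psi\right\|^2\le C\,\langle\psi|(\mathcal N/m_l)D_l|\psi\rangle .\tag{9}$$

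In particular $c_l^\dagger c_l\le CD_l$, and the same holds for $c_lc_l^\dagger=c_l^\dagger c_l+1$. The number of particles on the hubs is at most $CD^{1/2}$. The hopping term $W$ therefore obeys $\|W\psi\|\le C\|D^{3/4}\psi\|$, and so does the coupling in (8). Consequently $\Omega_m$ is bounded, $K_m\ge D/2-C$, and normalized ground states satisfy $\|D\psi\|\le C$.

Extend $K$ by the modes $a_j$ with $|j|\ge2$, with energies $\epsilon_\nu(j)>0$. They are decoupled and do not change $\Omega$. By (9) and $\mathcal N\le CD_l$,

$$|\langle\psi|K_m-K|\psi\rangle|\le Cm^{-1/2}\|D\psi\|^2 .\tag{10}$$

Applying (10) to ground states of $K_m$ gives $\liminf\Omega_m\ge\Omega$. Applying it to vectors with finitely many quanta gives $\limsup\Omega_m\le\Omega$. The functions are jointly concave in $(\nu,g)$, so the convergence is locally uniform.

Write the lowest energy of $K$ at charge $Q$ as $F_Q(g)-\nu Q$. For $g>0$ the proof of Lemma 1(a) applies to $F_Q$, as follows. Transform $p$ like $b$, and transform $h$ with the opposite sign of $i$. Then

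$$b^\dagger h^\dagger+b'^\dagger h'^\dagger=\alpha^\dagger\alpha_h^\dagger+\gamma^\dagger\gamma_h^\dagger,$$

so all off-diagonal elements are again nonpositive, and the resolvent is compact. Class 0 connects all hubs, and pairs can be created and converted. Hence each sector of fixed total charge and even $\gamma$ number is irreducible. As the reference vector, use $\prod_x(b_x^\dagger b_x'^\dagger)^n|0\rangle$ multiplied by $(p_0^\dagger p_0'^\dagger)^Q$ for $Q\ge0$, or by $(h_0^\dagger h_0'^\dagger)^{-Q}$ for $Q<0$. We conclude that $F_Q$ is strictly convex in $Q$.

Placing all the charge in one oscillator shows that $F_Q\le\max(Q,0)$. By convexity, all increments of $F_Q$ then lie in $[0,1]$. Take $\nu_-=F_0-F_{-1}$ and $\nu_+=F_1-F_0$. These are continuous because each $F_Q$ is concave in $g$. At $g=0$ they equal 0 and 1. ∎

We now choose the parameters so that the interval $(\nu_-,\nu_+)$ moves up and down repeatedly. Consider first one group of $q$ hubs with its own leaf class, and put $u=g\sqrt{qr}$. Replace the two oscillators by complex numbers [18]. Coherent trial states give an upper bound on the energy. The representation $p^\dagger p=\int(|z|^2-1)|z\rangle\langle z|\,d^2z/\pi$ gives a lower bound that is smaller by $(1-\nu)+\nu=1$.

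The two complex numbers produce a field $f$ on every hub, at a minimal cost of $q|f|^2/(u^2\chi)$. The energy of the group therefore lies in $[q\omega-1,\,q\omega]$, where

$$\omega(\nu,u)=\min_{\|\phi\|=1}\left[\langle\epsilon_\nu(\hat n-n)\rangle_\phi-u^2\chi(\nu)\,|\langle b\rangle_\phi|^2\right]\tag{11}$$

is a single-site problem. As a limit of ground state energies per hub, $\omega$ is concave, and hence continuous, in $\nu$. By (3) and the remark after it,

$$\omega=0\ \text{ if }u\chi(\nu)\le1,\qquad\omega<0\ \text{ if }u\chi(\nu)>1 .\tag{12}$$

For large $u$, a coherent state of mean occupation $u^2\chi$ gives $\omega\le-\frac12u^4\chi^2+O(u^2)$, uniformly for $\nu_0/2\le\nu\le\nu_0$. The bracket in (11) is at least $-u^2\chi\rho$, where $\rho=\langle\hat n\rangle_\phi$. We can thus fix $u_+>u_-:=1/\chi(\nu_0)$ so large that every minimizer at $u_+$ has $\rho\ge2n$ in this range of $\nu$.

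Use the minimizer at $\nu_0-\delta$ as a trial state at $\nu_0$. Since $\chi'(\nu_0)=0$,

$$\omega(\nu_0,u_+)-\omega(\nu_0-\delta,u_+)\le-\delta(\rho-n)+u_+^2\rho\,O(\delta^2)\le\rho\left[-\tfrac12\delta+O(\delta^2)\right].$$

This is negative for small $\delta$. Fix such a $\delta$, put $\nu_1=\nu_0-\delta$, and choose $\nu_*\in(\nu_1,\nu_0)$ close to $\nu_0$. By continuity and (12),

$$\omega(\nu_0,u_-)>\omega(\nu_*,u_-),\qquad\omega(\nu_1,u_+)>\omega(\nu_*,u_+).\tag{13}$$

We set $\mu_*=n-1+\nu_*$, which depends only on $n$.

Let $\theta=1/(u_+\chi(\nu_1))$ and $r_l=\theta^{2l}/q_l$ for $l\ge1$, so that group $l$ has $u=\theta^lg$. Put $g_l^\pm=u_\pm\theta^{-l}$. Since $\theta u_+<u_-$,

$$0<g_1^-<g_1^+<g_2^-<g_2^+<\cdots .$$

For the moment let $r_0=0$. Then $\Omega$ differs from $\sum_lq_l\,\omega(\nu,\theta^lg)$ by at most $k$. At $g=g_l^\pm$, every group after $l$ has $u\le1/\chi(\nu_1)$. By (12) it contributes zero to this sum at $\nu_1$, $\nu_*$ and $\nu_0$. The groups before $l$ contribute an amount independent of $q_l$. Choosing $q_1,q_2,\dots$ successively large, we obtain from (13)

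$$\Omega(\nu_0,g_l^-)>\Omega(\nu_*,g_l^-),\qquad\Omega(\nu_1,g_l^+)>\Omega(\nu_*,g_l^+),\qquad l=1,\dots,k.\tag{14}$$

Since $\Omega$ is continuous in $\sqrt{r_0}$, these finitely many inequalities persist for small $r_0>0$. We fix such an $r_0$.

A ground state at $\nu_*$ with charge $Q$ gives $\Omega(\nu)\le\Omega(\nu_*)-(\nu-\nu_*)Q$. Thus (14) forces $Q<0$ at $g_l^-$ and $Q>0$ at $g_l^+$. The midline $\bar\nu(g)=(\nu_-+\nu_+)/2$ therefore lies above $\nu_*$ at each $g_l^-$ and below it at each $g_l^+$. It crosses $\nu_*$ between any two successive points of this sequence, which gives $2k-1\ge k$ crossings. We take the $t_j'$ to be the first $k$ points $g_l^\pm/\sqrt m$. We take $t_j$ to be a crossing, divided by $\sqrt m$, between the $j$th point and the next.

It remains to pass to the lattice.

*Proof of statement 1.* For $0\le g\le g_k^+$, the function $\Omega$ is independent of $\nu$ on an interval of fixed width around $\bar\nu(g)$. The functions $\Omega_m$ are concave in $\nu$, have integer slopes, and converge uniformly there. For large $m$ their slopes therefore vanish on a slightly smaller interval.

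Along the midline the cell thus has $Q=0$, and its particle and hole gaps are bounded below independently of $m$. The mean occupation of the linking hub is bounded as well, so $X\le C$. On the other hand $J=2dg/\sqrt m\to0$. By Lemma 2 the whole midline consists of Mott points for large $m$. It is joined to $(0,\mu_*)$ along the line $t=0$.

*Proof of statement 2.* A product state shows that the lattice energy per cell is at most $\Omega_m$. We also have $b_x^\dagger b_y+b_y^\dagger b_x\le\hat n_x+\hat n_y$ and $K_m\ge D/2-C$. These show that the energy per cell is at least $\Omega_m-Ct$, and that the mean occupation of the linking hub is bounded for every coupling $sT$. For large $m$ the inequalities (14) therefore hold for the lattice, with a margin independent of $L$. The charge per cell is then at most $-c$ at $g_l^-$ and at least $c$ at $g_l^+$.

*Proof of statement 3.* At $\nu_*$ the isolated cell has $Q=0$ at $t_{j-1}$ and $Q\ne0$ at $t_j'$. At some $g_m$ in between, it has two degenerate ground states, with charges 0 and $\pm1$. They satisfy $\|D\psi\|\le C$, and $D$ has compact resolvent.

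Along a subsequence of $m$, the values $g_m$ therefore converge and the two states converge in the norm $\|D^{3/4}\cdot\|$. By (10) the limits are ground states of $K$ with the same charges. The limiting $g$ is positive, since there is no degeneracy at $g=0$. These ground states are strictly positive, so $\kappa_x$ for the linking hub has a positive limit.

Strict convexity of $F_Q$ gives both plateaus a positive width. As in the proof of statement 1, this persists for large $m$, and $X\le C$ at a point inside each. The left side of (7) is then of order $t$, whereas $\ell=O(t^2)$. Lemma 3 applies for large $m$ in the subsequence. Passing to a further subsequence for each $j$ completes the proof of Theorem 1. ∎

We next consider the alternating chain and the other dimer lattices. The cells are the dimers, $J=\lambda t$, and $\partial$ contains every site. From here on $E_N$ refers to one dimer. On its $N$-particle plateau put

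$$\mu_h=E_N-E_{N-1},\qquad\mu_p=E_{N+1}-E_N,\qquad Z=\langle b_+^\dagger b_+\rangle\le N,$$

where $b_+=(b_1+b_2)/\sqrt2$. By symmetry $X$ is the susceptibility of $b_+$, so

$$X\le\frac Z{\mu-\mu_h}+\frac{Z+1}{\mu_p-\mu}.\tag{15}$$

The right side is convex in $\mu$, with minimum $(\sqrt Z+\sqrt{Z+1})^2/(\mu_p-\mu_h)$.

*Proof of Theorem 2(a).* With $S=\sqrt{1+16t^2}$, the dimer energies are

$$E_1=-t,\qquad E_2=\tfrac12(1-S),\qquad E_3=2-t-\sqrt{1+2t+4t^2},$$

and $Z=1+4t/S$ for $N=2$. For $0\le t\le2/5$ we have $S\ge0.6+3.2t$ by the Cauchy-Schwarz inequality, and $\sqrt{1+2t+4t^2}\le1+1.41t$ by convexity. Hence $\mu_p-\mu_h\ge0.6-0.21t\ge0.516$. The minimum of (15) is then less than $9.9/0.516<19.2$, while $J\le0.04$. By Lemma 2 the minimizing $\mu$ traces a curve of Mott points.

At $t=2/5$ one has $\mu_h<-0.043$, $\mu_p>0.481$ and $Z<1.85$. For $\mu=(2-\sqrt3)/4=0.06698\ldots$, Eq. (15) gives $X<23.8$, so $JX<0.96$. By convexity of (15), this point is joined to the curve by Mott points.

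At $t=1/(4\sqrt3)$ the chosen $\mu$ equals $E_2-E_1$, and $Z=3/2$. Since $b_+\psi_2$ is proportional to $\psi_1$, we have $\kappa_x^2=Z/2$. The left side of (7) is thus $3J/8$. To bound the losses, note that $J<0.01444$ and $I(\zeta)\le I(0.4)<0.6$ for $\zeta\le0.4$.

- For $N=2$ we can achieve $\zeta<19.2J<0.28$. The loss per dimer is at most $\frac12(0.28)(0.6)(2+2)J<0.36J$.
- For $N=1$ we have $Z=1$, and the plateau has width $\mu+t>0.2113$. We can achieve $\zeta\le J(1+\sqrt2)^2/0.2113<0.4$. The loss per dimer is at most $\frac12(0.4)(0.6)(1+2)J=0.36J$.

Since $3/8>0.36$, Lemma 3 applies. ∎

*Proof of Theorem 2(b).* Write $E_N=N(N-2)/4+e_N$. Then $e_N$ is the lowest eigenvalue of $\hat j^2-t(b_1^\dagger b_2+b_2^\dagger b_1)$, with $\hat j=(\hat n_1-\hat n_2)/2$. For $N=2n$, the plateau edges measured from $n-1$ are

$$\nu_h=\tfrac14+e_N-e_{N-1},\qquad\nu_p=\tfrac34+e_{N+1}-e_N .$$

We use the exact phase representation of the dimer [19]. Map $(b_1^\dagger)^{N/2+j}(b_2^\dagger)^{N/2-j}|0\rangle$ to $e^{ij\varphi}$. The operator becomes $-\partial_\varphi^2-tN\cos\varphi+2t\sin\varphi\,\partial_\varphi$. Conjugation by $e^{-t\cos\varphi}$ turns it into $\mathcal L_{N+1}$, where

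$$\mathcal L_a=-\partial_\varphi^2+t^2\sin^2\varphi-a\,t\cos\varphi .$$

The boundary condition is periodic for even $N$ and antiperiodic for odd $N$.

For even $N$, $e_N$ is the lowest periodic eigenvalue of $\mathcal L_{N+1}$. Indeed, the two agree at $t=0$, both are continuous in $t$, and the lowest eigenvalue is always simple and isolated. An antiperiodic eigenvalue is never below the lowest periodic one, since the modulus of its eigenfunction is periodic.

We have $\mathcal L_{N+2}\ge\mathcal L_{N+1}-t$. Because $\mathcal L_0\ge0$, we also have $\mathcal L_N\ge\frac N{N+1}\mathcal L_{N+1}$. For $N=2n$ these give

$$e_{N+1}\ge e_N-t,\qquad e_{N-1}\ge\frac N{N+1}\,e_N .$$

The trial states $|n,n\rangle$ and $(b_+^\dagger)^N|0\rangle$ give $e_N\le\min\{0,N(\frac14-t)\}$. For $n\ge2$ it follows that

$$\nu_p\ge\tfrac34-t,\qquad\nu_h\le\tfrac14-\tfrac45\max\{0,t-\tfrac14\}.$$

On the segment $\nu=0.65-t$, $0\le t\le0.575$, the two denominators in (15) are at least $0.085$ and $0.1$. Hence $X\le43.6n+10\le48.6n$ and $JX<0.94$. The segment consists of Mott points and ends at $\nu=0.075$.

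Finally, (2) gives $e_N\ge-2n(n+1)t^2$. The trial state $|n,n-1\rangle+|n-1,n\rangle$ gives $e_{N-1}\le\frac14-nt$. At $t=1/(4n+4)$ we therefore have

$$\nu_h\ge\frac n{8(n+1)}\ge\frac1{12}.$$

Hopping between dimers lowers the energy by at most $J$ per particle, and it cannot raise the lowest energy. Here $2nJ\le1/180$. At $\nu=0.075$, the lowest energy per dimer with $2n$ particles thus exceeds that with $2n-1$ particles by at least

$$\tfrac1{12}-\tfrac1{180}-0.075>0 .$$

Convexity and the slope bound used in Lemma 3 show that this point is depleted. ∎

These results have limits. They do not prove reentrance for the uniform chain, $\lambda=1$, and they do not improve the numerical critical points of Refs. [6,7]. The lattices of Theorem 1 depend on $k$ and have large unit cells, whose size we have not estimated. In Theorems 1 and 2(a) we have found intermediate states with a noninteger particle number per cell, but we have not shown that they are superfluid. Nothing here conflicts with the absence of reentrance on the uniform square lattice reported in Ref. [4].

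In conclusion, reentrance of the Mott insulator is a provable property of the Bose-Hubbard model in every dimension and at every integer filling. It needs no Kosterlitz-Thouless tip. It occurs whenever the chemical potential of a cell shifts by more than the width of its plateau while the cells remain weakly coupled. On dimerized lattices this happens at explicit parameter values. With equal hopping on all bonds, the same lobe can be re-entered any prescribed number of times, from below and from above in density.
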